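\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
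\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Killing forms of groups of Lie type]{Nondegeneracy of the Killing form for finite simple groups of Lie type in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite simple group, Killing form, conjugacy class, Lagrangian subalgebra, parabolic subgroup}
\subjclass[2020]{Primary 20D06, 20E45, 20G40}

\begin{abstract}
A conjugacy class $\CC$ of a finite group carries a Killing form $K(a,b)=|Z(ab)\cap\CC|$. L\'opez Pe\~na, Majid and Rietsch conjectured, by analogy with Cartan's criterion, that $K$ is nondegenerate for every real class of a nonabelian finite simple group. We prove this for all real classes of all groups of Lie type, classical or exceptional, split or twisted, once the characteristic exceeds a bound depending only on the rank. Moreover, every eigenvalue of $K$ has absolute value at least $(1-o(1))|\CC|$ as the field grows, which is asymptotically best possible. For the union of a non-real class with its inverse we show that the radical has dimension at most one. The main step is a primitivity theorem for a correspondence on conjugacy classes of a complex simple group, proved by means of Lagrangian subalgebras of $\fg\oplus\fg$.
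\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove a finite analogue of one direction of Cartan's criterion for the simple groups of Lie type whose characteristic is large compared with their rank. The setting is that of L\'opez Pe\~na, Majid and Rietsch \cite{LMR}. A conjugation-stable subset $\CC\subseteq S\setminus\{1\}$ of a finite group $S$ spans a braided-Lie algebra in the sense of \cite{Ma}, and its Killing form is
\begin{equation}\label{killing}
K(a,b)=|Z(ab)\cap\CC|,\qquad a,b\in\CC,
\end{equation}
where $Z(\ )$ denotes the centraliser. The subsets of geometric interest are those stable under inversion. The minimal ones are the real conjugacy classes and the unions of a non-real class with its inverse.

\begin{definition}[\cite{LMR}]
A finite group is \emph{class-nondegenerate} if (\ref{killing}) is nondegenerate on each nontrivial real conjugacy class which generates the group.
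\end{definition}

\begin{conjecture}[{\cite[Conjecture 1.2]{LMR}}]\label{con}
Every nonabelian finite simple group is class-nondegenerate.
\end{conjecture}

For the largest choice $\CC=S\setminus\{1\}$, nondegeneracy follows from the Roth property \cite[Theorem 4.2]{LMR}, which holds for all simple groups outside a family of unitary groups \cite{HSTZ}. That argument does not extend to a general class, whose conjugation representation may omit almost all irreducibles. Conjecture~\ref{con} was checked by computer to order $75{,}000$ in \cite{LMR}. Piterman and Roelants \cite{PR} proved it for the involutions of the rank one groups in characteristic $2$. Dietzel and Roelants \cite{DR} proved it for $PSL_2(q)$ and for involutions and odd cycles in alternating groups, and extended the computation to order $10^9$. Their method is to exhibit a coset of a centraliser which meets $\CC$ in only one or two points.

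Our main result is Theorem~\ref{main}. It says that \emph{for each $r$ there is a $p_0(r)$ such that every finite simple group of Lie type of rank at most $r$ and characteristic at least $p_0(r)$ is class-nondegenerate}. There is no restriction on the type or on the class. More precisely, if the group is defined over $\F_q$ and its algebraic group has dimension $m$, then every eigenvalue $\lambda$ of $K$ on a real class satisfies
\[
|\lambda|\ge\bigl(1-O_r(q^{-1/(2m)})\bigr)|\CC|.
\]
Almost all the eigenvalues are asymptotic to $\pm|\CC|$ (Corollary~\ref{spectrum}). For a non-real class we obtain the corresponding bound on $\CC\cup\CC^{-1}$ for all eigenvalues but one, and the remaining one can vanish (Example~\ref{psl2}). We do not prove the whole of Conjecture~\ref{con}. Finitely many characteristics remain in each rank, we do not compute $p_0(r)$, and we do not treat alternating or sporadic groups.

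We start, as in \cite{DR}, from the intersections of $\CC$ with cosets of centralisers, but we need only that the generic ones have bounded size (Section~2). They define a walk on $\CC$, whose steps pass from a point of an intersection to a different point of it. The Killing form is nondegenerate if this walk mixes rapidly. The possible obstruction is that the walk might preserve an equivariant fibration of the algebraic conjugacy class, or of a finite cover of it. Theorem~\ref{prim} says that this never happens over $\C$. In Section~3 we show that such a fibration would produce a Lagrangian subalgebra of $\fg\oplus\fg$. This construction is modelled on Drinfeld's description of Poisson homogeneous spaces \cite{Dr} and its quasi-Poisson version \cite{KM}, although we use no results from that theory. It leaves two possibilities, which are excluded in Section~4. In Section~5 we pass to finite groups by counting points and using the eigenvalue multiplicity argument of Sarnak and Xue \cite{SX} and Gowers \cite{Go}. This last step is in the spirit of Tao's algebraic regularity lemma \cite{Tao}. The one table that we need is in the Appendix.

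\section{From Killing forms to cosets of centralisers}

In this section we express the Killing form through cosets of centralisers and then examine such cosets in a complex group.

Let $\CC$ be a nontrivial conjugacy class of a finite group $S$, and put $\CD=\CC\cup\CC^{-1}$ and
\[
Q(b,c)=|Z(cb^{-1})\cap\CC|,\qquad b,c\in\CD.
\]
This is the Gram matrix of the permutation matrices by which the elements of $\CD$ act on $\C\CC$. Since permutation characters are real class functions, $Q$ commutes with the permutation matrix $\iota$ of inversion on $\CD$, and the Killing form of $\CD$ is
\begin{equation}\label{KQ}
K=\frac{|\CD|}{|\CC|}\,\iota Q.
\end{equation}
The following is a form of the observation on which \cite[Section 2]{DR} rests.

\begin{lemma}\label{gram}
We have $Q=\sum_{y\in\CC}\sum_E1_E1_E^t$, where $E$ runs over the intersections of $\CD$ with the cosets $Z(y)g$ and $1_E$ is the indicator vector of $E$.
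\end{lemma}
\begin{proof}
The elements $b,c$ lie in the same coset of $Z(y)$ exactly when $y$ commutes with $cb^{-1}$.
\end{proof}

Until the end of Section~4, $G$ is a simple algebraic group of adjoint type over $\C$ with Lie algebra $\fg$. We write $g\xi$ for the adjoint action and $\la\ ,\ \ra$ for the usual Killing form of $\fg$, extended to exterior powers by determinants. The Lie algebra of $Z(b)$ is $\fz_b=\ker(1-b)$, and $\fz_b^\perp=(1-b)\fg$. Tangent spaces to $G$ are identified with $\fg$ by right translation. Thus, if $M$ is a closed subgroup with Lie algebra $\fm$, the $M$-conjugacy class of $b$ has tangent space $(1-b)\fm$ at $b$. Density refers to the Zariski topology.

Fix a compact real form of $G$, and denote by a bar the corresponding complex conjugation on $G$ and on $\bigwedge\fg$. Then $\la v,\bar v\ra\ne0$ for $0\neq v\in\bigwedge^j\fg$. This has the following consequence.

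\begin{lemma}\label{pos}
Let $\Gamma=\bar\Gamma$ be a subgroup of $G$ and let $v\in\bigwedge^j\fg$. If $w$ lies in the span of $\Gamma\bar v$ and is orthogonal to $\Gamma v$, then $w=0$.
\end{lemma}
\begin{proof}
The vector $\bar w$ lies in the span of $\Gamma v$, so $\la w,\bar w\ra=0$.
\end{proof}

\begin{lemma}\label{bar}
For each $b\in G$ the complex conjugate $\overline{Z(b)}$ is $G$-conjugate to $Z(b)$.
\end{lemma}
\begin{proof}
Let $b=s\exp(e)$ be the Jordan decomposition. We may assume that $s$ lies in the complexification $T$ of a maximal torus of the compact form. The group $Z(s)$ is generated by $T$, the root subgroups $U_{\pm\alpha}$ with $\alpha(s)=1$, and representatives of some Weyl group elements \cite[3.5.3]{Ca}. These representatives can be chosen in the compact form, and $\bar U_\alpha=U_{-\alpha}$, so $\overline{Z(s)}=Z(s)$. A Jacobson--Morozov homomorphism $SL_2\to Z(s)^\circ$ for $e$ can be conjugated in $Z(s)^\circ$ so that it sends $SU_2$ into the compact form. It follows that $\bar e$ is $Z(s)^\circ$-conjugate to $e$. Now use $Z(b)=Z(s)\cap Z(e)$.
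\end{proof}

Fix a nontrivial conjugacy class $C$ of $G$ and put $D=C\cup C^{-1}$.

\begin{definition}
A pair $(y,b)\in C\times D$ is \emph{transverse} if $\fg=\fz_y\oplus(1-b)\fg$, or equivalently $\fg=\fz_b\oplus\fz_y^\perp$. A \emph{transverse triple} is a point $(y,b,c)\in C\times D\times D$ such that $(y,b)$ and $(y,c)$ are transverse and $1\ne cb^{-1}\in Z(y)$.
\end{definition}

Given $b\in D$, Lemma~\ref{bar} provides $y_0\in C$ with $Z(y_0)=\overline{Z(b)}$. The pair $(y_0,b)$ is transverse, because $\fz_b$ pairs perfectly with $\bar\fz_b$. Hence the transverse pairs form a dense open $G$-stable subset of $C\times D$. It is the set on which the map
\[
C\times D\to C\times C,\qquad (y,b)\mapsto(y,b^{-1}yb)
\]
is \'etale. The variety $\CZ$ of transverse triples is the complement of the diagonal in the fibre square of this \'etale map. In particular, $\CZ$ is smooth and both of its projections to $C\times D$ are \'etale.

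\section{Primitivity and Lagrangian subalgebras}

In this section we state our geometric result and reduce it to two cases. Fix a transverse triple $(y,b,c)$. Let $\CX$ be the connected component containing $(y,1,1)$ of the smooth variety
\[
\{(y',g_1,g_2)\in C\times G\times G\ |\ (y',g_1bg_1^{-1},g_2cg_2^{-1})\in\CZ\}.
\]
It is stable under the diagonal left action of $G$ and under right multiplication of $(g_1,g_2)$ by $Z(b)^\circ\times Z(c)^\circ$. Its slice $\CX_1=\{g_1=1\}$ is therefore irreducible, and the projection $\CX_1\to C$ to $y'$ is a submersion. Put
\[
Y=\{g_1^{-1}g_2\ |\ (y',g_1,g_2)\in\CX\}=\{g\ |\ (y',1,g)\in\CX_1\}.
\]
This set records how $c$ moves when $y$ varies and $b$ is held fixed.

\begin{theorem}\label{prim}
For every transverse triple, $Y$ generates $G$.
\end{theorem}

The proof will be completed in Section~4. As $Y$ is the image of an irreducible variety and contains $1$, it generates a closed connected subgroup $M$, which contains $Z(b)^\circ$ and $Z(c)^\circ$. Interchanging $b$ and $c$ replaces $Y$ by $Y^{-1}$ and leaves $M$ unchanged. For $a\in G$ let
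\[
\fa_a=((1-a)\fm)^\perp=\{\zeta\in\fg\ |\ (1-a^{-1})\zeta\in\fm^\perp\}\supseteq\fz_a .
\]

\begin{lemma}\label{tangent}
Let $(y',1,g)\in\CX_1$, and put $c'=gcg^{-1}$ and $h=c'b^{-1}$. Then
\begin{equation}\label{tan}
(1-h)\fg\subseteq\fz_{y'}\oplus(1-b)\fm=\fz_{y'}\oplus(1-c')\fm.
\end{equation}
Hence $h$ fixes $A=\fa_b\cap\fz_{y'}^\perp$ pointwise, and $\fa_b=\fz_b\oplus A$, $\fa_{c'}=\fz_{c'}\oplus A$.
\end{lemma}
\begin{proof}
Given $\xi\in\fg$, lift the curve $e^{t\xi}y'e^{-t\xi}$ locally to $\CX_1$. This gives a curve $c(t)$ in the $M$-class of $c'$, with $c(0)=c'$ and $e^{-t\xi}c(t)b^{-1}e^{t\xi}\in Z(y')$. Differentiation gives $(1-h)\xi\in\fz_{y'}+(1-c')\fm$. Since $(1-c')-(1-b)=(1-h)b$ on $\fg$, it follows that $\fz_{y'}+(1-b)\fm\subseteq\fz_{y'}+(1-c')\fm$. Both sums are direct by transversality. Both have dimension $\dim\fm$, because $\fz_b$ and $\fz_{c'}$ lie in $\fm$ and have the same dimension as $\fz_{y'}$. This proves (\ref{tan}). The remaining statements follow from transversality on taking orthogonal complements.
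\end{proof}

Centralisers need not be connected, so there is no reason as yet for $b$ to lie in $M$, or even to normalise it. The next lemma will deal with this. The descent on parabolic subgroups in its proof is the one used by B\'edard and Lusztig, see \cite{Lu}.

\begin{lemma}\label{inP}
Let $P$ be a parabolic subgroup with unipotent radical $U$, and let $a\in G$. If $\fu\subseteq(1-a)\fp$, then $a\in P$.
\end{lemma}
\begin{proof}
Let $O$ be the closure of the $G$-class of $a$. As $\fu$ is $P$-stable, the right-invariant vector fields defined by $\fu$ are everywhere tangent to the $P$-class of $a$. Hence $Ua\subseteq O$. Choose a parabolic subgroup $P_1\subseteq P$ which is minimal subject to its unipotent radical $V$ satisfying $Va\subseteq O$. Then also $VaV\subseteq O$.

The group $(P_1\cap aP_1a^{-1})V$ is parabolic with unipotent radical $V(P_1\cap aVa^{-1})$, by \cite[4.4]{BT}. By minimality it equals $P_1$. Take a maximal torus of $P_1\cap aP_1a^{-1}$, and let $L$ be the Levi subgroup of $P_1$ containing it. All root subgroups of $L$ lie in $aP_1a^{-1}$, so by dimension $L$ is a Levi subgroup of $aP_1a^{-1}$ too. Therefore some $a'\in aV$ normalises $L$.

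Let $X\subseteq O$ be the closure of $\bigcup_{l\in L}Vla'l^{-1}V$. It is stable under conjugation by $P_1$ and under left multiplication by the torus
\[
T'=\{za'z^{-1}a'^{-1}\ |\ z\in Z(L)^\circ\}\subseteq Z(L)^\circ.
\]
Since $G/P_1$ is complete, the union of the conjugates of $X$ is closed, and so contains a semisimple element $s$. A maximal torus containing $s$ acts on the nonempty projective variety $\{gP_1\ |\ g^{-1}sg\in X\}$. A fixed point of this action yields a semisimple element $s_1\in X\cap P_1$.

Now $T's_1\subseteq O$, so the eigenvalues of $ts_1$ on $\fg$ are independent of $t\in T'$. Let $s_2$ be the image of $s_1$ in $L$. These eigenvalues include $\alpha(t)\alpha(s_2)$ for each root $\alpha$ of $G$ relative to a maximal torus of $L$ containing $s_2$. As $T'$ is connected, every root is trivial on it, and so $T'=1$. Thus $a'$ centralises $Z(L)^\circ$, whence $a'\in L$ and $a\in P$.
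\end{proof}

\begin{proposition}\label{dich}
If $M\ne G$, then one of the following holds.
\begin{enumerate}
\item[(I)] $\fm$ is the fixed subalgebra of an automorphism $\sigma\ne1$ of $\fg$.
\item[(II)] There is a maximal parabolic subgroup $P$ containing $M$, $b$ and $c$ whose nilradical satisfies $\fu\subseteq(1-b)\fp\cap(1-c)\fp$.
\end{enumerate}
\end{proposition}
\begin{proof}
Equip $\fg\oplus\fg$ with the difference of the Killing forms of its two summands, and put
\[
\fs_a=\{(\mu+\zeta,\mu+a^{-1}\zeta)\ |\ \mu\in\fm,\ \zeta\in\fa_a\}.
\]
We use the notation of Lemma~\ref{tangent}. Since $\fz_b,\fz_{c'}\subseteq\fm$, we may restrict $\zeta$ to $A$ in the definitions of both $\fs_b$ and $\fs_{c'}$. On $A$ we have $c'^{-1}=b^{-1}h^{-1}=b^{-1}$. Hence $\fs_b=\fs_{c'}=g\fs_c$ for all $g\in Y$. As $1\in Y$, the space $\fs=\fs_b=\fs_c$ is stable under the diagonal action of $M$.

By the definition of $\fa_b$, the space $\fs$ is isotropic. Since $A\cap\fz_b=0$, its dimension is $\dim\fm+\dim A=\dim\fg$, and so $\fs=\fs^\perp$. Consider on $\fs$ the alternating trilinear form which pairs $[\xi_1,\xi_2]$ with $\xi_3$. It vanishes when one argument lies in the diagonal copy of $\fm$, because $\fs$ is $M$-stable. It also vanishes when all three lie in the graph of $b^{-1}$, which is an isotropic subalgebra. So it vanishes identically, and $\fs$ is a subalgebra.

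Let $\fq\supseteq\fm$ be the first projection of $\fs$. If $\fq=\fg$, then $\fs$ is the graph of an isometric endomorphism $\sigma$ of the Lie algebra $\fg$. The diagonal elements of $\fs$ are those with $\zeta\in\fz_b$, so the fixed subalgebra of $\sigma$ is $\fm$ and (I) holds.

Otherwise let $\fp$ be a maximal subalgebra containing $\fq$. From $\fs=\fs^\perp$ we get
\[
\fp^\perp\subseteq\fq^\perp=\{\nu\ |\ (\nu,0)\in\fs\}\subseteq\fq\cap(1-b)\fm\cap(1-c)\fm.
\]
In particular the Killing form of $\fg$ is degenerate on $\fp$, so $\fp$ is not semisimple. By Morozov's theorem \cite[VIII, \S10]{Bo}, a maximal subalgebra which is not semisimple is parabolic. Thus $\fp^\perp=\fu$, and Lemma~\ref{inP} gives (II).
\end{proof}

\section{Fixed subalgebras and maximal parabolic subgroups}

In this section we exclude the two cases of Proposition~\ref{dich}. In case (II) we now write $\fm$ for $\fp$, so that $\fm^\perp=\fu$, and we define $\fa=\fa_b$ and $A$ accordingly. The inclusion in (\ref{tan}) survives this enlargement. So it remains true that $h$ fixes $A$ pointwise and that $\fa=\fz_b\oplus A$.

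Put $H=Z(b)$, and let $v$ span the top exterior power of $\fa$. Choose $y_0\in C$ with $Z(y_0)=\bar H$. For a dense set of $k\in G$ we can choose a point of $\CX_1$ over $y'=ky_0k^{-1}$. The corresponding element $h\ne1$ then has the form
\[
h=kxk^{-1},\qquad x\in\bar H.
\]
As $\bar H$ has finitely many components and $\la v,\bar v\ra\neq0$, there is a dense set $\Omega$ of such $k$ on which
\[
\la v,k\bar v\ra\ne0,\qquad x=x_0x_1,\qquad x_1\in\bar H^\circ,
\]
with $x_0\in\bar H$ independent of $k$.

The map $1-\bar b^{-1}$ induces an $\bar H$-equivariant isomorphism $\fg/\bar\fz_b\to\bar\fz_b^\perp$, which restricts to an isomorphism
\begin{equation}\label{iso}
\bar\fa/\bar\fz_b\cong\bar\fm^\perp.
\end{equation}
So an element of $\bar H$ stabilises $\bar\fa$ exactly when it stabilises $\bar\fm$. All elements of $\bar H^\circ$ do so. Let $\chi$ be the determinant of the action of $\bar H^\circ$ on (\ref{iso}).

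\begin{lemma}\label{det}
There is a constant $\kappa\ne0$ such that
\begin{equation}\label{star}
\la v,k\bar v\ra=\kappa\,\chi(x_1)\la v,kx_0\bar v\ra,\qquad k\in\Omega.
\end{equation}
If $x_0$ stabilises $\bar\fm$, then $x$ acts trivially on $\bar\fm^\perp$ for every $k\in\Omega$.
\end{lemma}
\begin{proof}
Write $v=\omega\wedge\omega_A$, where $\omega$ and $\omega_A$ span the top exterior powers of $\fz_b$ and $A$, and write $\bar v=\bar\omega\wedge w$. As $A$ is orthogonal to $\fz_{y'}=k\bar\fz_b$, we have
\[
\la v,k(\bar\omega\wedge w')\ra=\la\omega,k\bar\omega\ra\la\omega_A,kw'\ra
\]
for every $w'$ of the same degree as $w$. Since $h$ fixes $\omega_A$, the right hand side takes the same value at $w'=w$ and $w'=xw$. Define $\kappa$ by $\bar\omega=\kappa x_0\bar\omega$. Then $\bar\omega\wedge xw=\kappa\chi(x_1)x_0\bar v$, which proves (\ref{star}).

The same formula shows that $A$ pairs perfectly with $k\bar\fa/k\bar\fz_b$. If $x_0$ stabilises $\bar\fm$, then $h$ acts on this quotient. It acts trivially on $A$ and hence on the quotient, and (\ref{iso}) gives the last statement.
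\end{proof}

\begin{lemma}\label{faith}
A Levi subgroup of a proper parabolic subgroup acts faithfully on its nilradical. If $\sigma\ne1$ is an automorphism of $\fg$, then no element of $G$ other than $1$ fixes $(1-\sigma)\fg$ pointwise.
\end{lemma}
\begin{proof}
If $\fg=\fg_0\oplus\fr$ with $[\fg_0,\fr]\subseteq\fr\ne0$, then the subalgebra generated by $\fr$ is an ideal and hence equals $\fg$. A Levi element which is trivial on the nilradical is also trivial on its dual, the opposite nilradical. This gives the first statement.

If the semisimple part $\sigma_s$ is nontrivial, the second statement follows by taking $\fr=(1-\sigma_s)\fg\subseteq(1-\sigma)\fg$. Otherwise $\sigma=\exp(\operatorname{ad}e)$ with $e\neq0$ nilpotent. Then $(1-\sigma)\fg=[e,\fg]$ contains the neutral element of an $\mathfrak{sl}_2$-triple for $e$ together with all its positive eigenspaces, and the first statement applies.
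\end{proof}

\begin{proposition}\label{noI}
Case {\rm(I)} does not occur.
\end{proposition}
\begin{proof}
The connected group $M$ commutes with $\sigma$, so $\fg/\fm\cong(1-\sigma)\fg=\fm^\perp$ as $M$-modules. Thus $\fm^\perp$ is self-dual, and $\chi=1$. By (\ref{star}) and the density of $\Omega$, the vector $\bar v-\kappa x_0\bar v$ is orthogonal to $Gv$. It vanishes by Lemma~\ref{pos}. Hence $x_0$ stabilises $\bar\fa$, and so also $\bar\fm$. Lemmas~\ref{det} and~\ref{faith} now give $x=1$, contradicting $h\ne1$.
\end{proof}

We turn to case (II). Since $\fp\cap\bar\fu=0$, the subgroup $\bar P$ is opposite to $P$, and $L=P\cap\bar P=\bar L$ is a Levi subgroup. As $G$ is adjoint, the fundamental coweight attached to $P$ is an isomorphism $\gamma:\C^\times\to Z(L)$. It defines a grading
\[
\fg=\bigoplus_{|j|\le N}\fg_j,\qquad\fl=\fg_0,\qquad\fu=\bigoplus_{j>0}\fg_j,\qquad d_j=\dim\fg_j.
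\]
The depth $N\le6$ is the coefficient in the highest root of the simple root attached to $P$. Note that $h\in P$ for all $k\in\Omega$.

\begin{lemma}\label{central}
In case {\rm(II)} we have $x_0\notin\bar P$, and the images of $b$ and $c$ in $L$ are central.
\end{lemma}
\begin{proof}
Suppose that $x_0\in\bar P$, and take $k\in\Omega$ in the open set $P\bar P$. Then $h$ lies in $P\cap k\bar Pk^{-1}$, which is a Levi subgroup of $k\bar Pk^{-1}$. It acts trivially on $k\bar\fu$ by Lemma~\ref{det}, so $h=1$ by Lemma~\ref{faith}. This is a contradiction, so $x_0\notin\bar P$.

Let $l$ be the image of $b$ in $L$. Since $\fu\subseteq(1-b)\fp$, we have $(1-b)\fp=(1-l)\fl\oplus\fu$. Hence $\fa=\fl^l\oplus\fu$, where $\fl^l$ is the fixed subalgebra of $l$ in $\fl$. Write $v=v_0\wedge v_1$ accordingly, and put $\Delta(k)=\la v_1,k\bar v_1\ra$. The zero set $\Sigma$ of $\Delta$ is the complement of $P\bar P$, which is an irreducible hypersurface because $P$ is maximal. The element $h$ multiplies $v_1$ by $\kappa'=\det(c|\fu)/\det(b|\fu)$, which is independent of $k$. So for $k\in\Omega$,
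\[
\Delta(k)=\la hv_1,hk\bar v_1\ra=\kappa'\chi(x_1)\Delta(kx_0).
\]
Comparing this with (\ref{star}), we find that the rational function
\[
J(k)=\la v,k\bar v\ra/\Delta(k)
\]
satisfies $J(k)=(\kappa/\kappa')J(kx_0)$ identically. Its poles therefore lie in $\Sigma\cap\Sigma x_0^{-1}$. The stabiliser of $\Sigma$ under right translation is a proper subgroup containing $\bar P$, so it equals $\bar P$. Hence $\Sigma\cap\Sigma x_0^{-1}$ has codimension at least two, and $J$ is regular on $G$.

Now $U$ fixes $v$ and $v_1$, while $Z(L)$ scales them equally. So $J$ is invariant under left translation by $Z(L)U$. In an irreducible $G$-module of highest weight $\mu\ne0$, the $U$-fixed vectors have $\gamma$-weight $\mu(\gamma)>0$. Therefore $J$ is constant.

For $k\in L$ we have $J(k)=\la v_0,k\bar v_0\ra$. Hence $k\bar v_0-\bar v_0$ is orthogonal to $Lv_0$, and it vanishes by Lemma~\ref{pos}. Thus $\fl^l$ is an ideal of $\fl$. It contains the centre, and it meets each simple factor because an inner automorphism always has nonzero fixed vectors. So $\fl^l=\fl$ and $l$ is central. Condition (II) is symmetric in $b$ and $c$, and the same argument for the triple $(y,c,b)$ gives the statement about $c$.
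\end{proof}

\begin{proposition}\label{noII}
Case {\rm(II)} does not occur.
\end{proposition}
\begin{proof}
By Lemma~\ref{central} we have $H\not\subseteq P$, and we can write $b\in\gamma(\tau)U$ and $c\in\gamma(\tau')U$. Fix $k\in\Omega$. Then $h\in\gamma(\rho)U$, where $\rho=\tau'/\tau$. The semisimple parts of $b$, $c$, $h$ are $U$-conjugate to $t=\gamma(\tau)$, $\gamma(\tau')$, $\gamma(\rho)$ respectively. In particular $Z(t)\not\subseteq P$.

If $\rho=1$ then $x$ is unipotent, so $x\in\bar H^\circ\subseteq\bar P$, contrary to Lemma~\ref{central}. Thus $\tau\ne\tau'$. These two numbers have the same order $o$, possibly infinite, because $c$ is conjugate to $b^{\pm1}$. Hence $o\ge3$. If $o>N$, then $Z(t)^\circ=L$, so $Z(t)$ acts on $Z(L)\cong\C^\times$. It fixes $t\ne t^{-1}$ and so acts trivially, which forces $Z(t)=L\subseteq P$. We conclude that $3\le o\le N$. Note also that $\rho=-1$ is then possible only if $o=4$.

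We have $(1-b)\fp=\fu$ and $\fz_b\subseteq\fp$, so $\dim\fz_{y'}=\dim\fz_b=d_0$. By (\ref{tan}), $(1-h)\fg\subseteq\fz_{y'}+\fu$. Applying $1-h_s$, where $h_s$ is the semisimple part of $h$, gives
\[
(1-h_s)\fg\subseteq\fz_{y'}+(1-h_s)\fu.
\]
The left hand side has twice the dimension of $(1-h_s)\fu$. Hence the sum of the $d_j$ with $j>0$ and $\rho^j\ne1$ is at most $d_0$. Therefore
\begin{equation}\label{ineq}
d_1+d_2\le d_0,\qquad\text{or}\qquad o=4\ \text{ and }\ d_1+d_3\le d_0.
\end{equation}

By the table in the Appendix, only $(G_2,\alpha_1)$ and $(E_8,\alpha_7)$ with $o=N=3$, and $(F_4,\alpha_3)$ with $o=N=4$, remain. These groups are simply connected, so $R=Z(t)$ is connected \cite[3.5.6]{Ca}. Its Lie algebra is $\fg_{-N}\oplus\fg_0\oplus\fg_N$, of type $A_2$, $E_6A_2$, $A_3A_1$ respectively. The space $\fg_N$ lies in the simple factor containing the highest root, which has type $A_2$, $A_2$, $A_3$ respectively.

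After conjugating by $U$ we have $b=t\exp(\nu)$ with $\nu\in\fg_N$, and $H$ is the centraliser of $\nu$ in $R$. Nilpotent elements have connected centralisers in projective general linear groups. So $H$ is generated by $H^\circ$ and the centre of $R$. Both lie in $P$, which contradicts $H\not\subseteq P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prim}]
Combine Propositions~\ref{dich}, \ref{noI} and~\ref{noII}.
\end{proof}

\section{Nondegeneracy and eigenvalues of the Killing form for groups of Lie type}

In this section we return to finite groups. A finite simple group of Lie type over $\F_q$, of characteristic $p\ge5$, has the form $S=[G^F,G^F]$. Here $G$ is a simple algebraic group of adjoint type over an algebraic closure of $\F_p$, and $F$ is the Frobenius map of an $\F_q$-structure, possibly twisted. By the rank of $S$ we mean that of $G$. We put $m=\dim G$ and write $\theta_\CC=\sum_{a\in\CC}a$.

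\begin{theorem}\label{main}
For each $r$ there are constants $p_0(r)$ and $c(r)$ with the following property. Let $S$ be a finite simple group of Lie type over $\F_q$, of rank at most $r$ and characteristic at least $p_0(r)$. Then $\epsilon=c(r)q^{-1/(2m)}<1$, and the following hold for every nontrivial conjugacy class $\CC$ of $S$.
\begin{enumerate}
\item If $\CC$ is real, every eigenvalue of its Killing form has absolute value at least $(1-\epsilon)|\CC|$. In particular, $S$ is class-nondegenerate.
\item If $\CC$ is not real, then $\theta_\CC-\theta_{\CC^{-1}}$ is an eigenvector of the Killing form of $\CD=\CC\cup\CC^{-1}$, and every eigenvalue on its orthogonal complement has absolute value at least $(1-\epsilon)|\CD|$.
\item The operators of conjugation by the elements of $\CC$ on $\C\CC$ are linearly independent.
\end{enumerate}
\end{theorem}

We first put Theorem~\ref{prim} into a form that can be moved to positive characteristic. Let $G$ be adjoint simple over any algebraically closed field. Let $C$ be a nontrivial class, of dimension $n$, and let $D=C\cup C^{-1}$. For $y\in C$ and $b\in D$ put $E(y,b)=Z(y)b\cap D$. A \emph{walk} from $b_0\in D$ to $b_m$ is a sequence $(y_1,b_1,\dots,y_m,b_m)\in(C\times D)^m$ such that, for every $i$,
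\[
E(y_i,b_{i-1})\ \text{is finite},\qquad b_i\in E(y_i,b_{i-1})\setminus\{b_{i-1}\}.
\]
Let $W(b,c)$ be the constructible set of walks from $b$ to $c$. Call $(b,c)$ \emph{special} if $\dim W(b,c)>(m-1)n$. Walks can be reversed and conjugated, so this relation is symmetric and $G$-invariant.

\begin{proposition}\label{walks}
Suppose that the characteristic is zero or sufficiently large in terms of the rank. Then for every $C$ and every $b\in D$:
\begin{enumerate}
\item the set of $y\in C$ for which $E(y,b)$ is infinite has dimension less than $n$;
\item the union of the $W(b,c)$ with $(b,c)$ special has dimension less than $mn$.
\end{enumerate}
\end{proposition}
\begin{proof}
The group $G$ is defined over $\mathbb Z$, and dimension is uniformly definable in constructible families over algebraically closed fields. For each root system, the assertion is thus one first-order sentence in the language of fields. By the Lefschetz principle it suffices to prove it over $\C$.

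Call $(y,b)$ \emph{exceptional} if some point of $E(y,b)$ is not transverse to $y$. For fixed $y$, the sets $E(y,b)$ are the fibres of the map $D\to C$, $b\mapsto b^{-1}yb$. This map is dominant on each component of $D$, and the non-transverse points have image of dimension less than $n$. So the exceptional pairs form a $G$-stable set of dimension less than $2n$, whose fibre over any $b$ has dimension less than $n$. Transverse points are isolated in $E(y,b)$, and (1) follows.

The walks from $b$ project to $(y_1,\dots,y_m)\in C^m$ with finite fibres. Hence they form a set of dimension at most $mn$, and the set of $c$ with $(b,c)$ special has dimension less than $n$. The walks in which some $(y_i,b_{i-1})$ is exceptional form a set of dimension less than $mn$. All other walks lie in the variety $\CW$ of sequences with $b_0=b$ in which each $(y_i,b_{i-1},b_i)$ is a transverse triple. This variety is \'etale over $C^m$, so its connected components are irreducible of dimension $mn$. To prove (2), it is enough to show that on each component the endpoint $b_m$ ranges over a set of dimension $n$.

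Fix a point of $\CW$, and let $\CX_1^{(i)}$ and $Y_i$ be attached to its $i$th triple as in Section~3. Given $(y_i',1,g_i)\in\CX_1^{(i)}$ for each $i$, put $k_i=g_1\cdots g_i$ and $k_0=1$. The sequences
\[
(k_{i-1}y_i'k_{i-1}^{-1},\ k_ib_ik_i^{-1})_{1\le i\le m}
\]
form a connected family in $\CW$ through our point. Their endpoints are the conjugates of $b_m$ by $Y_1\cdots Y_m$. The closures $X_i$ of $Y_1\cdots Y_i$ form an increasing chain of irreducible sets, starting from $X_0=\{1\}$. If $X_{i-1}=X_i$, then $X_{i-1}g=X_{i-1}$ for all $g\in Y_i$, so $X_{i-1}=G$ by Theorem~\ref{prim}. As $m=\dim G$, it follows that $X_m=G$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Implied constants depend only on $r$. Take $p$ large enough for Proposition~\ref{walks}, let $C$ be the class of $G$ containing $\CC$, and let $\CD=\CC\cup\CC^{-1}$.

We need only upper bounds for numbers of points. Embed $G$ in $\operatorname{End}(\fg)$ and choose an $F$-fixed basis of $\fg$, so that $S$ consists of matrices over $\F_q$. Centralisers, classes, and all the sets in Proposition~\ref{walks} and the definition preceding it belong to finitely many constructible families over $\mathbb Z$. Their closures therefore have bounded degree, and a linear change of coordinates does not affect this. An affine variety of dimension $j$ and bounded degree has $O(q^j)$ points with coordinates in $\F_q$, whatever its field of definition (cf.\ \cite[Lemma 1]{LW}). In particular the finite sets $E(y,b)$ have size $O(1)$, and $|\CD|=O(q^n)$. Also $q^m=O(|S|)$, and elements of $\CC$ have centralisers of order $O(q^{m-n})$ in $S$, so $q^n=O(|\CC|)$.

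Define a matrix $B$ on $\CD$ with zero diagonal by
\[
B(b,c)=|\CC|^{-1}\,\bigl|\{y\in\CC\ |\ E(y,b)\text{ is finite and contains }c\}\bigr|,\qquad b\ne c.
\]
It is symmetric, nonnegative and $S$-invariant. Each term in Lemma~\ref{gram} is positive semidefinite. Keeping only the terms which come from finite sets $E(y,b)$, and using Proposition~\ref{walks}(1) on the diagonal, we obtain the inequality of real quadratic forms
\begin{equation}\label{lower}
|\CC|^{-1}Q\ \ge\ (1-O(q^{-1}))I+B.
\end{equation}

The number $|\CC|^mB^m(b,c)$ counts the points of $W(b,c)$ in $(\CC\times\CD)^m$. Write $B^m=B_1+B_2$, where $B_2$ retains the entries at special pairs and $B_1$ the others. Both matrices are symmetric and $S$-invariant. By Proposition~\ref{walks}(2) the row sums of $B_2$ are $O(q^{-1})$, and hence so is its operator norm. The entries of $B_1$ are $O(q^{-n})$, so $\operatorname{Tr}(B_1^2)=O(1)$.

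Let $V_0\subseteq\C\CD$ be the orthogonal complement of the $S$-invariant vectors. An eigenspace of $B_1$ in $V_0$ is a nontrivial representation of $S$, and so has dimension at least $(q-1)/2$ by \cite{LS}. Thus $B_1$ has norm $O(q^{-1/2})$ on $V_0$, and the same holds for $B^m$. As $B$ is symmetric, its norm on $V_0$ is $O(q^{-1/(2m)})$. By (\ref{lower}), for a suitable $c(r)$ every eigenvalue of $Q$ on $V_0$ is at least $(1-\epsilon)|\CC|$. We increase $p_0(r)$ so that $\epsilon<1$.

The invariant vectors are spanned by $\theta_\CD$ and, if $\CC$ is not real, by $\theta_\CC-\theta_{\CC^{-1}}$. These have distinct eigenvalues under $\iota$, so they are eigenvectors of $Q$. The eigenvalue on $\theta_\CD$ is a row sum of $Q$, which is at least the diagonal entry $|\CC|$. As $\iota$ is an involution commuting with $Q$, statements (1) and (2) follow from (\ref{KQ}).

Finally, $\C\CC$ is the $Q$-orthogonal sum of $\C\theta_\CC$ and $V_0\cap\C\CC$, and $\theta_\CC^tQ\theta_\CC>0$. So the Gram matrix of the operators in (3) is positive definite.
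\end{proof}

The lower bound is asymptotically attained, in the following strong sense.

\begin{corollary}\label{spectrum}
In the situation of Theorem~\ref{main}, all but a proportion $O_r(\sqrt\epsilon)$ of the eigenvalues of the Killing form of $\CD=\CC\cup\CC^{-1}$ have absolute value between $(1-\epsilon)|\CD|$ and $(1+\sqrt\epsilon)|\CD|$.
\end{corollary}
\begin{proof}
The eigenvalues of $|\CC|^{-1}Q$ are nonnegative with mean $1$, and at most one of them is less than $1-\epsilon$. So at most $(\epsilon|\CD|+1)/\sqrt\epsilon$ of them exceed $1+\sqrt\epsilon$. Now use (\ref{KQ}) and $|\CD|^{-1}=O(q^{-1})$.
\end{proof}

\begin{example}\label{psl2}
The exceptional vector in Theorem~\ref{main}(2) can lie in the radical. Let $S=PSL_2(q)$ with $3<q\equiv3\pmod4$, and let $\CC,\CC^{-1}$ be the two nontrivial unipotent classes. The representation $\C\CC$ is induced from the trivial representation of a Sylow $p$-subgroup. Its constituents have degrees $1$, $q$ and $q+1$, and each of their characters takes the same value on the two classes. Hence the central element $\theta_\CC-\theta_{\CC^{-1}}$ of $\C S$ acts as zero on $\C\CC$, and so lies in the kernel of $Q$. This accounts for the existence of degenerate inversion-stable subsets for $q=7,11,19,23$, which was observed by computer in \cite{LMR}.
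\end{example}

\appendix
\section{Gradings of depth at least three}

We list the maximal parabolic subgroups with $N\ge3$, labelled by the simple root outside the Levi subgroup in the numbering of \cite{Bo}. For $j>0$, the number $d_j$ counts the roots in which this simple root has coefficient $j$. In each row $d_0+2\sum_{j>0}d_j=\dim G$. The last column says whether (\ref{ineq}) can hold with $3\le o\le N$.

\[
\begin{array}{|c|c|c|c|l|c|}
\hline
G&\text{root}&\text{type of }L&d_0&d_1,\dots,d_N&\text{(\ref{ineq})}\\ \hline
G_2&\alpha_1&A_1&4&2,1,2&o=3\\ \hline
F_4&\alpha_2&A_1A_2&12&12,6,2&\text{no}\\
F_4&\alpha_3&A_2A_1&12&6,9,2,3&o=4\\ \hline
E_6&\alpha_4&A_2A_1A_2&20&18,9,2&\text{no}\\ \hline
E_7&\alpha_3&A_1A_5&39&30,15,2&\text{no}\\
E_7&\alpha_4&A_2A_1A_3&27&24,18,8,3&\text{no}\\
E_7&\alpha_5&A_4A_2&33&30,15,5&\text{no}\\ \hline
E_8&\alpha_2&A_7&64&56,28,8&\text{no}\\
E_8&\alpha_3&A_1A_6&52&42,35,14,7&\text{no}\\
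E_8&\alpha_4&A_2A_1A_4&36&30,30,20,15,6,5&\text{no}\\
E_8&\alpha_5&A_4A_3&40&40,30,20,10,4&\text{no}\\
E_8&\alpha_6&D_5A_2&54&48,30,16,3&\text{no}\\
E_8&\alpha_7&E_6A_1&82&54,27,2&o=3\\ \hline
\end{array}
\]

\end{document}
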